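\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\arcsinh}{arcsinh}

\title[A monotone form at the spectral edge]{A short proof of the spectral edge asymptotics for eventually monotone Jacobi parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Lukic's theorem on the spectral density near the upper edge of the essential spectrum, for Jacobi matrices whose parameters are eventually increasing. A suitably normalized Tur\'an determinant is an increasing sequence of quadratic forms on the plane of eigensolutions. This fact replaces the perturbative analysis of the oscillatory region and also halves the error term.

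We also obtain short proofs of Lukic's estimate for the subordinate solution and of his expansion of the logarithm of the density for power-law perturbations.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a probability measure on $\mathbb{R}$ with compact, infinite support. Let $p_0,p_1,\dots$ be its orthonormal polynomials and $a_n>0$, $b_n\in\mathbb{R}$ its Jacobi parameters, so that, with $p_{-1}=0$,
\[
xp_{n-1}(x)=a_{n-1}p_{n-2}(x)+b_np_{n-1}(x)+a_np_n(x),\qquad n\ge1.
\]
Multiplication by $x$ is represented in the basis $(p_{n-1})_{n\ge1}$ by the Jacobi matrix $J$ with diagonal entries $b_n$ and off-diagonal entries $a_n$. We study parameters which obey
\begin{equation}\label{hyp}
a_n\le a_{n+1}\ \text{ and }\ b_n\le b_{n+1}\ \text{ for }n\ge N_0,\qquad a_n\to1,\qquad b_n\to0.
\end{equation}
On $(-2,2)$, the measure then has the form $f(x)\,dx$ with $f$ continuous and positive \cite{Weidmann,MateNevai,DN}. The question is how $f(x)$ behaves as $x\nearrow2$.

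By an eigensolution at $x$ we mean a real sequence $(u_n)_{n\ge1}$ with
\begin{equation}\label{rec}
a_nu_{n+1}+a_{n-1}u_{n-1}=(x-b_n)u_n,\qquad n\ge2.
\end{equation}
The Dirichlet solution is $u_n=p_{n-1}(x)$. A nonzero eigensolution $v$ is subordinate \cite{GP} if $\sum_{k\le n}v_k^2/\sum_{k\le n}u_k^2\to0$ for every eigensolution $u$ independent of $v$. Up to scalar multiples, there is at most one such $v$.

Assume \eqref{hyp}. For $b_{N_0}+2a_{N_0}\le x\le2$, the turning point and the local growth rates are
\begin{gather*}
N(x)=\sup\{n\mid b_n+2a_n\le x\},\\
\gamma_n(x)=\arccosh\frac{x-b_n}{2a_n},\qquad N_0\le n\le N(x).
\end{gather*}
Thus $N(2)=\infty$. If $a_n$ and $b_n$ are not both eventually constant, then $b_n+2a_n<2$ for all $n\ge N_0$. In that case $N(x)$ is defined and finite for $x<2$ near $2$, and it tends to infinity as $x\nearrow 2$.

The three theorems below are due to Lukic \cite{Lukic}, apart from the refinement \eqref{sharp}, and we keep his numbering. The first describes eigensolutions at the edge itself.

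\begin{thm}\label{thm1}
\begin{enumerate}[(a)]
\item If $a_n\le1$ and $b_n\le0$ for $n\ge N_0$, there is a bounded subordinate solution $v$ at $x=2$.
\item If \eqref{hyp} holds, then $v$ can be chosen so that, for some $C>0$ and all $n\ge N_0$,
\[
(Cn)^{-1}\le v_n\exp\Bigl(\sum_{j=N_0}^n\gamma_j(2)\Bigr)\le Cn.
\]
\end{enumerate}
\end{thm}

The second is the main theorem of \cite{Lukic}, and the purpose of this paper is to simplify its proof. Writing $N=N(x)$, put
\begin{gather*}
g(x)=\sum_{n=N_0}^{N}\gamma_n(x),\qquad h(x)=\log\frac{N\sqrt{2-x}}{\Delta},\\
\Delta=b_{N+2}-b_{N+1}+a_{N+2}-a_{N+1},
\end{gather*}
with $h(x)=+\infty$ if $\Delta=0$.

\begin{thm}\label{thm2}
Suppose that \eqref{hyp} holds, that $a_n$ and $b_n$ are not both eventually constant, and that the Dirichlet solution at $x=2$ is not subordinate. Then, as $x\nearrow2$,
\begin{equation}\label{main}
\lvert\log f(x)+2g(x)\rvert\le2h(x)+O(1).
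\end{equation}
More precisely,
\begin{equation}\label{sharp}
\lvert\log f(x)+2g(x)+\log N(x)\rvert\le h(x)+O(1).
\end{equation}
\end{thm}

Estimates of this kind originate with Kreimer--Last--Simon \cite{KLS}, who treated $N_0=1$ with either $a_n\equiv1$ or $b_n\equiv0$. Lukic's proof extends their method through ten auxiliary statements. Before the turning point, it constructs the subordinate solution, approximates it by a family of solutions for $x<2$, and decomposes the Dirichlet solution along that family. After the turning point, it uses complex Pr\"ufer-type variables, estimates the error made in each step, and bounds the infinite product of these errors. Carmona's formula \cite{Carmona} then converts bounds on solutions into bounds on $f$.

Two observations make these steps unnecessary. First, non-subordinacy yields a single index $K$ at which, up to sign, $0<u_K<u_{K+1}$. This condition is open in $x$, and it suffices to estimate $u$ up to the turning point. Second, for $x>0$ and $n\ge N_0$ the quadratic forms
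\begin{equation}\label{Sdef}
S_n(u)=\frac{a_n^2(u_n^2+u_{n+1}^2)}{x-b_n}-a_nu_nu_{n+1}
\end{equation}
increase with $n$, with no error term. An increasing sequence of positive definite forms grows no faster than its determinants, and here the determinants are explicit. This controls the whole oscillatory region from both sides. The resulting proof quotes no theorem of spectral theory and does not use Theorem~\ref{thm1}.

\begin{remark}
Several ingredients come from earlier work, although we prove all of them here.
\begin{enumerate}[(a)]
\item Splitting at $N(x)$ and restarting at $N(x)+2$ is the strategy of \cite{KLS}. The identity \eqref{convex} and the monotonicity of $a_ne^{\pm\gamma_n}$ are used in \cite{Lukic}. The two inductions in Lemma~\ref{lemgrowth} are condensed from those papers. Our change is to subtract the constant $u_K$, which permits general initial data.
\item The quantity $(x-b_n)S_n$ is a Tur\'an determinant. The formula \eqref{limit} for its limit is classical \cite{Nevai,MateNevai,DN}, as is the moment computation by which we derive it.
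\item For $b_n\equiv0$, monotonicity of Tur\'an determinants is well known and follows from the identity in \cite{DN}. Krasikov \cite{Krasikov} compares consecutive determinants when both sequences increase, using a different multiplier and working in the non-oscillatory region. Berg--Szwarc \cite{BS} deduce density bounds from bounds on Tur\'an determinants. Lemma~\ref{lemform} is a discrete analogue of the Sonin--P\'olya argument \cite[Section 7.31]{Szego}.
\end{enumerate}
\end{remark}

The principal application of Theorem~\ref{thm2} is to parameters of the form
\begin{equation}\label{ansatz}
a_n=1-\sum_{j=1}^{L}c_jn^{-\tau_j}+o(n^{-1-\tau_1}),\qquad
b_n=-\sum_{j=1}^{M}d_jn^{-\sigma_j}+o(n^{-1-\sigma_1}),
\end{equation}
where $0<\tau_1<\dots<\tau_L$, $0<\sigma_1<\dots<\sigma_M$ and $c_1,d_1>0$. We also allow $a_n=1$ for all large $n$, in which case $\tau_1=\infty$, and $b_n=0$ for all large $n$, in which case $\sigma_1=\infty$. Let $\beta=\min(\tau_1,\sigma_1)$. If $\beta<\infty$, let $C_1=\lim n^\beta(2-2a_n-b_n)>0$.

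\begin{thm}\label{thm3}
For these parameters, the following hold as $x\nearrow2$.
\begin{enumerate}[(a)]
\item For $\beta\ge2$, we have $\log f(x)=O(\lvert\log(2-x)\rvert)$.
\item For $\beta<2$ and $\mu(\{2\})=0$, there are $\kappa_1>\dots>\kappa_I>0$ and real $Q_i$ such that
\[
\log f(x)=-\sum_{i=1}^IQ_i(2-x)^{-\kappa_i}+O(\lvert\log(2-x)\rvert),
\]
where $\kappa_1=\frac1\beta-\frac12$ and $Q_1=C_1^{1/\beta}\sqrt\pi\,\Gamma(\frac1\beta-\frac12)/\Gamma(\frac1\beta)$.
\end{enumerate}
\end{thm}

We do not revisit the further coefficient computations in \cite{Lukic} or their transfer to the unit circle. Throughout, $A\lesssim B$ means $A\le CB$ with $C$ independent of $n$ and of $x$ near $2$, and $A\asymp B$ means $A\lesssim B\lesssim A$.

\section{Eventually increasing Jacobi parameters}

This section contains the proofs of Theorems~\ref{thm1} and~\ref{thm2}. We first turn non-subordinacy into an inequality at a single index.

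\begin{lemma}\label{lemedge}
Let $a_n\le1$ and $b_n\le0$ for $n\ge N_0$, and consider eigensolutions at $x=2$.
\begin{enumerate}[(a)]
\item Let $w$ be the eigensolution with $w_{N_0}=1$, $w_{N_0+1}=2$. Then $D_n=a_n(w_{n+1}-w_n)$ is positive and nondecreasing for $n\ge N_0$, and $w_n\to\infty$.
\item Every bounded nonzero eigensolution is subordinate.
\item If $u\ne0$ is not subordinate, then, after a possible change of sign, $0<u_K<u_{K+1}$ for some $K>N_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The recurrence can be written as
\begin{equation}\label{convex}
a_n(u_{n+1}-u_n)=a_{n-1}(u_n-u_{n-1})+(2-b_n-a_n-a_{n-1})u_n,
\end{equation}
and the last coefficient is nonnegative for $n>N_0$. By induction, $w_n>0$ and $D_n$ is nondecreasing for $n\ge N_0$. Hence $w_{n+1}-w_n\ge D_n\ge a_{N_0}$, which proves (a).

If $v\neq0$ is bounded, every eigensolution independent of $v$ has the form $cw+c'v$ with $c\ne0$, so its modulus tends to infinity. This proves (b).

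In (c), $u$ is unbounded by (b), so $\lvert u_K\rvert>\lvert u_{K-1}\rvert$ for some $K>N_0$. Choose the sign so that $u_K>0$. Then \eqref{convex} gives $u_{K+1}>u_K$.
\end{proof}

Such an inequality determines the size of the solution, to within a factor of order $n$, up to the turning point.

\begin{lemma}\label{lemgrowth}
Assume \eqref{hyp}. Let $N_0\le K\le N(x)$, and let $u$ be an eigensolution at $x$ with $0\le u_K<u_{K+1}$. Then, for $K\le n\le N(x)$, we have $0\le u_n\le u_{n+1}$ and
\[
(u_{K+1}-u_K)\,e^{\sum_{j=K+1}^{n}\gamma_j}\le u_{n+1}\le n\,u_{K+1}\,e^{\sum_{j=K}^{n-1}\gamma_j}.
\]
\end{lemma}

\begin{proof}
In this range $\gamma_n$ is nonincreasing, so $a_ne^{-\gamma_n}$ is nondecreasing. Since $x-b_n=a_ne^{\gamma_n}+a_ne^{-\gamma_n}$ is nonincreasing, so is $a_ne^{\gamma_n}$.

Put $z_n=u_n-u_K$. We claim that $z_{n+1}\ge e^{\gamma_n}z_n\ge0$. This is clear for $n=K$. For $n>K$, we use \eqref{rec} with $x-b_n\ge a_n+a_{n-1}$ and $u_K\ge0$, and then the claim for $n-1$, to get
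\[
a_nz_{n+1}\ge(x-b_n)z_n-a_{n-1}z_{n-1}\ge(x-b_n-a_{n-1}e^{-\gamma_{n-1}})z_n\ge a_ne^{\gamma_n}z_n.
\]
The claim follows. It gives the monotonicity of $u$ and the lower bound.

Now put $y_n=a_n(u_{n+1}-e^{-\gamma_n}u_n)$. For $n>K$, by \eqref{rec},
\[
y_n=a_ne^{\gamma_n}u_n-a_{n-1}u_{n-1}\le a_{n-1}e^{\gamma_{n-1}}u_n-a_{n-1}u_{n-1}=e^{\gamma_{n-1}}y_{n-1}.
\]
Since $y_K\le a_nu_{K+1}$, we obtain $u_{n+1}-u_n\le y_n/a_n\le u_{K+1}e^{\sum_{j=K}^{n-1}\gamma_j}$. Summing these increments gives the upper bound.
\end{proof}

These two lemmas already imply Theorem~\ref{thm1}, which will be needed only in Section~\ref{secpower}.

\begin{proof}[Proof of Theorem~\ref{thm1}]
With $w$ and $D_n$ as in Lemma~\ref{lemedge}, define for $n\ge N_0$
\[
v_n=w_n\sum_{k\ge n}\frac1{a_kw_kw_{k+1}}=w_n\sum_{k\ge n}\frac1{D_k}\Bigl(\frac1{w_k}-\frac1{w_{k+1}}\Bigr).
\]
The two expressions show that $1/w_{n+1}\le v_n\le1/D_n\le 1/a_{N_0}$. The Wronskian $a_n(w_{n+1}v_n-w_nv_{n+1})$ is identically $1$, so $v$ extends to an eigensolution at $x=2$. It is bounded, hence subordinate.

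Under \eqref{hyp}, $w_{n+1}\le2(w_{n+1}-w_{N_0})\le2nD_n/a_{N_0}$. Thus $1\le v_nw_{n+1}\lesssim n$, and (b) follows from Lemma~\ref{lemgrowth} applied to $w$ with $K=N_0$.
\end{proof}

We turn to the oscillatory region, assuming \eqref{hyp} from now on. For $x\in(0,2)$ and $n\ge N_0$, regard \eqref{Sdef} as a quadratic form on the two-dimensional space of eigensolutions at $x$. In the coordinates $\sqrt{a_n}\,(u_n,u_{n+1})$, its matrix is
\begin{equation}\label{matrix}
\begin{pmatrix}\rho_n&-1/2\\-1/2&\rho_n\end{pmatrix},\qquad\rho_n=\frac{a_n}{x-b_n}.
\end{equation}
The eigenvalues are $\rho_n\pm\frac12$. The determinant $q_n=\rho_n^2-\frac14$ is nondecreasing in $n$, with limit $q=(4-x^2)/(4x^2)$.

\begin{lemma}\label{lemform}
If $m\ge N_0$ and $0<x<b_m+2a_m$, then $S_m$ is positive definite and
\[
S_m\le S_n\le\frac{q}{q_m}\,S_m\qquad\text{for all }n\ge m.
\]
\end{lemma}

\begin{proof}
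Positive definiteness holds because $\rho_m>\frac12$. Multiply the recurrence $a_{n+1}u_{n+2}+a_nu_n=(x-b_{n+1})u_{n+1}$ by $(a_{n+1}u_{n+2}-a_nu_n)/(x-b_{n+1})$ and substitute the result into $S_{n+1}(u)$. This gives
\[
S_{n+1}(u)=\frac{a_n^2u_n^2+a_{n+1}^2u_{n+1}^2}{x-b_{n+1}}-a_nu_nu_{n+1}\ge S_n(u),
\]
since $a_{n+1}\ge a_n$ and $0<x-b_{n+1}\le x-b_n$.

The map $(u_n,u_{n+1})\mapsto(u_{n+1},u_{n+2})$ has determinant $a_n/a_{n+1}$, so the coordinate systems in \eqref{matrix} are related by maps of determinant $1$. The two eigenvalues of $S_n$ relative to $S_m$ therefore have product $q_n/q_m\le q/q_m$. Both are at least $1$, so neither exceeds $q/q_m$.
\end{proof}

Write $S_n(x)$ for the value of $S_n$ on the Dirichlet solution at $x$. A single one of these values controls the density.

\begin{prop}\label{propdensity}
If $m\ge N_0$ and $0<x<b_m+2a_m$, then
\[
\frac{q_m}{\sqrt q}\le\pi f(x)S_m(x)\le\sqrt q.
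\]
\end{prop}

\begin{proof}
Since $q/q_m\to1$ locally uniformly on $(0,2)$, Lemma~\ref{lemform} shows that $S_n(x)$ converges locally uniformly there to a positive continuous function $S(x)$. By the same lemma, it suffices to prove
\begin{equation}\label{limit}
\pi f(x)S(x)=\sqrt q.
\end{equation}
By \eqref{rec}, $(x-b_n)S_n(x)$ is the polynomial $T_n=a_n^2p_{n-1}^2-a_na_{n-1}p_{n-2}p_n$. For fixed $k$, an entry of $J^k$ is a polynomial in boundedly many nearby Jacobi parameters. Far along a diagonal, the entries therefore converge to those for $a_n\equiv1$, $b_n\equiv0$ on $\mathbb{Z}$, which are the Fourier coefficients of $(2\cos\theta)^k$. Hence
\begin{align*}
\int x^kT_n\,d\mu&=a_n^2(J^k)_{n,n}-a_na_{n-1}(J^k)_{n-1,n+1}\\
&\to\frac1\pi\int_0^\pi(2\cos\theta)^k(1-\cos2\theta)\,d\theta=\frac1{2\pi}\int_{-2}^2x^k\sqrt{4-x^2}\,dx.
\end{align*}
By Cauchy--Schwarz, $\int\lvert T_n\rvert\,d\mu\le2$ for $n>N_0$, so polynomial approximation lets us replace $x^k$ by any continuous function. Taking functions with compact support in $(0,2)$, we find that $xS(x)\,d\mu=\frac1{2\pi}\sqrt{4-x^2}\,dx$ on $(0,2)$. Thus $\mu$ has a positive continuous density there, and it obeys \eqref{limit}.
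\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $x<2$ be close to $2$, let $u_n=p_{n-1}(x)$, and write
\[
\delta=2-x,\quad N=N(x),\quad m=N+2,\quad \eta=b_m+2a_m-x,\quad R=u_N^2+u_{N+1}^2.
\]
Since $b_{N+1}+2a_{N+1}>x$, we have $0\le\Delta<\eta\le\delta$. Also $\rho_m-\frac12=\eta/(2(x-b_m))$, so $q_m\asymp\eta$, while $q\asymp\delta$. A step of the recurrence and its inverse are uniformly bounded maps, so $u_m^2+u_{m+1}^2\asymp R$. By \eqref{matrix}, $\eta R\lesssim S_m(x)\lesssim R$. Proposition~\ref{propdensity} now gives
\begin{equation}\label{fR}
\frac\eta{\sqrt\delta}\lesssim f(x)R\lesssim\frac{\sqrt\delta}\eta.
\end{equation}
So far we have not used non-subordinacy.

Lemma~\ref{lemedge}(c) provides a sign and an index $K$ such that $0<\pm u_K<\pm u_{K+1}$ at $x=2$. By continuity, these inequalities persist, with gaps bounded below, for $x$ near $2$. Apply Lemma~\ref{lemgrowth} to $\pm u$ with $n=N$. Since $K$ is fixed and $0\le\gamma_j(x)\le\gamma_{N_0}(2)$, both exponents in the lemma are $g+O(1)$. Therefore
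\[
e^{2g}\lesssim R\lesssim N^2e^{2g}.
\]
Together with \eqref{fR}, this yields
\[
\frac{\eta}{N\sqrt\delta}\lesssim Nf(x)e^{2g}\lesssim\frac{N\sqrt\delta}{\eta}.
\]
Since $\eta>\Delta$, this proves \eqref{sharp}. Finally, $\Delta\le\delta\le1$ gives $\log N\le h$, so \eqref{main} follows.
\end{proof}

\section{Power-law perturbations}\label{secpower}

It remains to deduce Theorem~\ref{thm3}. Part (a), the check of non-subordinacy, and the removal of the remainders in \eqref{ansatz} by an index shift follow \cite{Lukic}. For the expansion of $g$, we change variables in an integral, after which every term is a Beta integral.

We keep the notation of the last proof. Unless $a_n$ is eventually constant, \eqref{ansatz} gives $a_{n+1}-a_n=(c_1\tau_1+o(1))n^{-1-\tau_1}$, and similarly for $b_n$. Hence \eqref{hyp} holds for a suitable $N_0$. If $\beta<\infty$, then
\begin{equation}\label{sizes}
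\gamma_n(2)\asymp n^{-\beta/2},\quad N\asymp\delta^{-1/\beta},\quad\Delta\asymp\delta^{1+1/\beta},\quad h=O(\lvert\log\delta\rvert).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm3}(a)]
If $\beta=\infty$, then $q_m=q$ for a fixed large $m$. Proposition~\ref{propdensity} gives $f(x)=\sqrt{4-x^2}/(2\pi xS_m(x))$ on $(0,2)$. The denominator is a nonzero polynomial, so the claim follows.

If $2\le\beta<\infty$, then $0\le g\le\sum_{n=N_0}^N\gamma_n(2)=O(\log N)$. Apply Lemma~\ref{lemgrowth} with $K=N_0$ to the initial data $(0,1)$ and $(1,2)$. It shows that the map $(u_{N_0},u_{N_0+1})\mapsto(u_N,u_{N+1})$ has norm $O(Ne^g)$. Its determinant is $a_{N_0}/a_N\asymp1$, so its inverse obeys the same bound. For the Dirichlet solution, $u_{N_0}^2+u_{N_0+1}^2\asymp1$. Hence $\log R=O(\log N)$, and \eqref{fR} and \eqref{sizes} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}(b)]
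By Theorem~\ref{thm1} and \eqref{sizes}, the subordinate solution at $2$ is in $\ell^2$. The Dirichlet solution is not, since otherwise $2$ would be an eigenvalue of $J$ and a mass point of $\mu$. Theorem~\ref{thm2} therefore gives $\log f=-2g+O(\lvert\log\delta\rvert)$.

Let $a(t)=1-\sum c_jt^{-\tau_j}$ and $b(t)=-\sum d_jt^{-\sigma_j}$, with an empty sum for an eventually constant sequence. For large $n$, we have $a(n-1)\le a_n\le a(n+1)$ and $b(n-1)\le b_n\le b(n+1)$. For a fixed large $t_0$, the function
\[
\gamma(t)=\arccosh\max\Bigl(1,\frac{x-b(t)}{2a(t)}\Bigr),\qquad t\ge t_0,
\]
is nonincreasing and bounded uniformly in $x$. Setting $\gamma_n=0$ for $n>N$, we have $\gamma(n+1)\le\gamma_n\le\gamma(n-1)$ for all $n$ beyond a fixed index. Consequently $g=\int_{t_0}^\infty\gamma(t)\,dt+O(1)$.

We use the new variable
\[
s=2-2a(t)-b(t)=C_1t^{-\beta}\Bigl(1+\sum_i\alpha_it^{-\beta r_i}\Bigr),
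\]
where the sum is finite and $r_i>0$. It is strictly decreasing for large $t$. Write $t=(C_1/s)^{1/\beta}y$. Then $y\to1$ as $s\to0$, and
\[
y^\beta=1+\sum_i\alpha_i(s/C_1)^{r_i}y^{-\beta r_i}.
\]
By the analytic implicit function theorem, $y$ is a convergent power series in the variables $s^{r_i}$, with constant term $1$. Hence $a(t)$ and $y-\beta s\,dy/ds$ are convergent power series in finitely many positive powers of $s$, also with constant term $1$. Moreover, $\gamma=0$ for $s\le\delta$, while for $s>\delta$,
\[
\gamma=2\arcsinh\sqrt{\frac{s-\delta}{4a(t)}},\qquad
-\frac{dt}{ds}=\frac{C_1^{1/\beta}}\beta s^{-1-1/\beta}\Bigl(y-\beta s\frac{dy}{ds}\Bigr).
\]
Taking $t_0$ so large that $s_0=s(t_0)$ is sufficiently small, we obtain
\[
g=\frac{C_1^{1/\beta}}\beta\int_\delta^{s_0}(s-\delta)^{1/2}s^{-1-1/\beta}H\,ds+O(1).
\]
Here $H$ is a convergent power series in $s-\delta$ and finitely many positive powers of $s$. Its coefficients do not depend on $\delta$, and its constant term is $1$.

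Since $0\le s-\delta\le s$, a Taylor polynomial of high enough degree approximates $H$ to within $O(s^{1+1/\beta})$, and this error contributes $O(1)$ to $g$. Each of the finitely many remaining monomials $(s-\delta)^ls^r$ leads to an integral
\[
\int_\delta^{s_0}(s-\delta)^{l+1/2}s^{-\kappa-l-3/2}\,ds,\qquad\kappa=\frac1\beta-\frac12-l-r.
\]
The integrand is at most $s^{-\kappa-1}$. If $\kappa\le0$, the integral is therefore $O(\lvert\log\delta\rvert)$. If $\kappa>0$, extending it to infinity changes it by $O(1)$, and the substitution $s=\delta/\xi$ then gives $B(\kappa,l+\frac32)\,\delta^{-\kappa}$, where $B$ is the Beta function. This proves the expansion.

The largest exponent, $\kappa_1=\frac1\beta-\frac12$, arises only from the constant term of $H$. Thus
\[
Q_1=\frac{2C_1^{1/\beta}}\beta B\Bigl(\frac1\beta-\frac12,\frac32\Bigr)=C_1^{1/\beta}\,\frac{\sqrt\pi\,\Gamma(\frac1\beta-\frac12)}{\Gamma(\frac1\beta)}.\qedhere
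\]
\end{proof}

\end{document}
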